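\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Hierarchical Coded Caching Without the Additive Gap:\\
Every Library Size, and a Factor of Two for Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server with $N$ files feeds $K_1$ mirrors, and each mirror feeds $K_2$
users with caches. Karamchandani, Niesen, Maddah-Ali, and Diggavi determined
the rate region of this network up to a constant factor and an additive gap.
The additive gap hides a tradeoff between the two layers.

We remove the additive gap for all library and memory sizes. The first-layer
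rate is approximated within a factor of $24$. The factor for the second layer
is constant whenever $N\ge K_2^{1+\gamma}$ for a fixed $\gamma>0$, and it is
polylogarithmic in $K_2$ in all cases. Among linear schemes it is constant in
all cases. The converse repeatedly uses the copy lemma to replace the messages
of a mirror by shorter ones. A second converse determines the whole region,
for arbitrary schemes, within a factor of two when the numbers of files and of
users per mirror grow with fixed cache fractions.
\end{abstract}

\section{Introduction}

Caches let a network move traffic from busy hours to quiet ones. With coded
caching~\cite{MN14,MN15}, they also let one transmission serve users who want
different files. For a single layer of caches, the best possible rate is known
within a factor of $2.00884$, and within a factor of two for large
libraries~\cite{YMA}.

Karamchandani, Niesen, Maddah-Ali, and Diggavi~\cite{KNMD} introduced the
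two-layer problem, in which a server sends at rate $R_1$ to mirrors and each
mirror sends at rate $R_2$ to its users. For libraries with at least one file
per user, they gave a scheme whose rates $R_i^{\rm ach}$ satisfy
$R_i\ge R_i^{\rm ach}/60-16$ for every feasible pair $(R_1,R_2)$. Zhang
et al.~\cite{Zhang} improved the scheme and replaced the two constants by $48$
and $4$. Later work has treated concurrent transmission in the two
layers~\cite{WWCC}, the optimal first-layer rate under uncoded placement in
some cases~\cite{KWC}, and coded placement~\cite{PRR}.

An additive gap says nothing about rates smaller than a constant. These are
the rates of interest in the first layer when a mirror and a user together can
hold most of the library. It was conjectured in~\cite[Example~2]{KNMD} that the
two rates are in tension there. Further work on this tension is cited
in~\cite[Sec.~I]{KWC}; we have not consulted it and claim no priority for the
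existence of a tension. Our question is quantitative: can the whole region be
described within a factor alone? Cut-set bounds that treat the links
separately cannot do so, since they describe a rectangle.

We prove two converses that involve both rates. The first holds for every
library size, including libraries smaller than the number of users. It yields
a purely multiplicative approximation. The factor is constant whenever
$N\ge K_2^{1+\gamma}$ for a fixed $\gamma>0$, and it is polylogarithmic at
worst. The second converse yields a factor of two when files and users are
numerous. It shows that the factor of~\cite{YMA} survives the addition of a
layer, along the entire tradeoff curve.

The main difficulty is a library that is not much larger than the number of
users. Our bounds compare many messages of one mirror, and a small library is
exhausted after only a few of them. We therefore alternate between comparing
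messages and shortening them. The shortening uses the copy lemma of Zhang and
Yeung~\cite{ZY}, in the form given in~\cite{DFZ}. We also borrow the averaging
over demands of~\cite{WBW,YMA} and the derivative identity behind the area
theorem for erasure channels~\cite{AKB}. The schemes are those of~\cite{KNMD},
supplemented by uncoded delivery for small libraries.

Section~\ref{sec:setting} gives the model and Section~\ref{sec:prelim} the
preliminaries. Section~\ref{sec:results} states the results and the case that
remains open. Section~\ref{sec:schemes} describes the schemes, and
Section~\ref{sec:proofs} assembles the proofs. The details are in the
appendices.

\section{Problem Setting}\label{sec:setting}

The library $W=(W_1,\dots,W_N)$ consists of independent uniform files of $F$
bits. The server has a noiseless broadcast link to $K_1$ mirrors, and each
mirror has such a link to its own $K_2$ users. Before the requests are known,
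each mirror stores $M_1F$ bits and each user stores $M_2F$ bits, where
$0\le M_1,M_2\le N$. The stored bits may be arbitrary functions of the library.

Each user then requests a file, and the requests are known to everyone. The
server sends at most $R_1F$ bits. From these bits and its own memory, each
mirror computes and sends at most $R_2F$ bits. Each user decodes from its cache
and its mirror's message. The pair $(R_1,R_2)$ is \emph{feasible} if, as
$F\to\infty$, this can be done with vanishing error probability for all
requests. The closure of the set of feasible pairs is $\mc R^\star$. A scheme
is \emph{linear} if all stored contents and messages are linear functions of
the library over a finite field.

We do not assume $N\ge K_1K_2$. We write
\begin{gather*}
a=M_1/N,\qquad b=1-a,\qquad m=M_2/N,\qquad h=1-m,\\
k_1=\min\{K_1K_2,N\},\qquad k_2=\min\{K_2,N\}.
\end{gather*}
Logarithms are to base two, $[n]=\{1,\dots,n\}$, and $1/0=\infty$. A term whose
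weight $a$ or $b$ is zero is omitted.

\section{Preliminaries}\label{sec:prelim}

The scheme of~\cite{MN15} serves $K$ users, each storing a fraction $q$ of the
library, at rate
\[
r(q,K)=\frac{1-q}{q}\bigl(1-(1-q)^K\bigr).
\]
Here $r(0,K)=K$, and $r(q,K)=0$ for $q\ge1$. For $q\in[0,1]$ we have
$r(q,K)\le f(q,K)$, where
\[
f(q,K)=(1-q)\min\{K,1/q\}.
\]
The region $\mc R_C$ of~\cite{KNMD} consists of all pairs that are
coordinatewise at least
\begin{align*}
R_1(\alpha,\beta)&=\alpha K_2\,r\Bigl(\frac a\alpha,K_1\Bigr)
 +(1-\alpha)\,r\Bigl(\frac{(1-\beta)m}{1-\alpha},K_1K_2\Bigr),\\
R_2(\alpha,\beta)&=\alpha\,r\Bigl(\frac{\beta m}{\alpha},K_2\Bigr)
 +(1-\alpha)\,r\Bigl(\frac{(1-\beta)m}{1-\alpha},K_2\Bigr)
\end{align*}
for some $\alpha,\beta\in[0,1]$. All these pairs are
feasible~\cite[Sec.~V]{KNMD}. The construction works for arbitrary requests and
does not use $N\ge K_1K_2$.

We need two elementary tools. First, \emph{copies} of $U_1,\dots,U_n$
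\emph{over} $G$ are variables $\tilde U_1,\dots,\tilde U_n$ drawn as follows.
Given $G$, they are independent of each other and of all existing variables,
and $\tilde U_k$ has the conditional law of $U_k$. Second, let $A$ contain each
point of a finite set independently with probability $p$. Then every set
function $g$ satisfies
\begin{equation}\label{eq:russo}
\frac{d}{dp}\,\E g(A)=\sum_t\E\bigl[g(A\cup\{t\})-g(A\setminus\{t\})\bigr].
\end{equation}

\section{Main Results}\label{sec:results}

We approximate $\mc R^\star$ by the following region.

\begin{definition}
The region $\mc R_0$ consists of all pairs that are coordinatewise at least
\[
P_A=\bigl(b\min\{k_1,K_2/a\},\ f(m,k_2)\bigr),
\]
or at least one of the points
\[
P(x,y)=\bigl(b\,f(y/b,k_1),\ a\,f(x/a,k_2)+b\,f(y/b,k_2)\bigr)
\]
with $0\le x\le a$, $0\le y\le b$, and $x+y\le m$.
\end{definition}

\begin{theorem}\label{thm:main}
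For all parameters, $\mc R_0\subseteq\mc R^\star$. If $N\ge K_1K_2$, then also
$\mc R_0\subseteq\mc R_C$. Conversely, let $(R_1,R_2)\in\mc R^\star$, let
$\ell\ge1$ be an integer, and put $N_\ell=N^{1-2^{-\ell}}$. Then
\begin{equation}\label{eq:main}
\bigl(24R_1,\ 41\cdot9^\ell R_2\bigr)\in\mc R_0
\end{equation}
as soon as any one of the following conditions holds:
\begin{enumerate}
\item[(i)] $K_2\le N_\ell$;
\item[(ii)] $R_1\ge1/N_\ell$;
\item[(iii)] $|M_1+M_2-N|\ge N/N_\ell$;
\item[(iv)] $\log N\le2^\ell$;
\item[(v)] $(R_1,R_2)$ is a limit of pairs achieved by linear schemes.
\end{enumerate}
Moreover, with no condition, $(\max\{24R_1,3\},\,24R_2)\in\mc R_0$.
\end{theorem}

The last assertion improves both constants of~\cite{KNMD,Zhang}. The main
assertion is~\eqref{eq:main}, which has no additive term. Condition~(i) makes
its factors constant when $N\ge K_2^{1+\gamma}$ for a fixed $\gamma>0$.
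Condition~(v), with $\ell=1$, makes them constant for linear schemes and every
$N$. For arbitrary schemes and arbitrary $N$ we obtain the following.

\begin{corollary}\label{cor}
Let $N\ge2$ and
\[
\lambda=\frac{\log N}{\max\{1,\log(N/K_2)\}}\le1+\log K_2 .
\]
Every $(R_1,R_2)\in\mc R^\star$ satisfies
\[
\bigl(24R_1,\ 369\,\lambda^{3.17}R_2\bigr)\in\mc R_0 .
\]
For every integer $\ell\ge1$ it also satisfies
\[
\bigl(24R_1+24N^{-1+2^{-\ell}},\ 41\cdot9^\ell R_2\bigr)\in\mc R_0 .
\]
\end{corollary}

One would like a single absolute constant in all cases. We do not prove this.
The case left open is that of nonlinear schemes for which
$K_2\ge N^{1-o(1)}$, $|M_1+M_2-N|\le N^{o(1)}$, and $R_1\le N^{-1+o(1)}$ hold
simultaneously. There we have only the polylogarithmic factor of
Corollary~\ref{cor}.

With many users the factors can be made much smaller. Put
$R'=\min\{R_1,bR_2\}$ and
\[
\Phi(R_1,R_2)=\frac{b^2}{b+R'}+\frac{a^2}{a+R_2-R'} .
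\]

\begin{theorem}\label{thm:two}
Fix the cache fractions $a$ and $m$.
\begin{enumerate}
\item If $m\ge\Phi(R_1,R_2)$, then $(R_1,R_2)\in\mc R_0$ for all $N,K_1,K_2$.
\item Suppose that $(R_1,R_2)$ is a limit of feasible pairs along a sequence of
networks with $N\to\infty$ and $K_2\to\infty$, and with $K_1$ arbitrary. Then
$m\ge\Phi(2R_1,2R_2)$. In particular, $(2R_1,2R_2)$ lies in $\mc R^\star$ for
every network with these cache fractions.
\end{enumerate}
\end{theorem}

No relation between the growth of $N$ and of $K_2$ is required.

\begin{example}
Take $M_1=M_2=N/2$, as in~\cite[Example~2]{KNMD}, and consider
$R_1\le R_2/2$. By Theorem~\ref{thm:two}, the condition
$R_1(R_2-R_1)\ge1/4$ is sufficient. In the limit of many files and users, the
condition
\[
R_1(R_2-R_1)\ge1/16
\]
is necessary. So no single operating point is within a constant factor of both
minimum rates. For any $N\ge2$, Corollary~\ref{cor} shows that $R_1=0$ forces
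$R_2\ge k_2/(738\lambda^{3.17})$. In particular, $(0,1)$ is infeasible for all
large $K_2$ and all $N\ge K_2$, as conjectured in~\cite{KNMD}.
\end{example}

\section{Caching Schemes}\label{sec:schemes}

\subsection{Libraries with $N\ge K_1K_2$}

The choice $\alpha=\beta=1$ makes each mirror decode the files requested by its
users. Since $r\le f$, its rates are at most $P_A$.

The choice $\alpha=a$, $\beta=x/m$ (any $\beta$ if $m=0$) stores the first
$aF$ bits of every file in every mirror. Each user spends $xNF$ bits on these
first parts, which the mirror delivers unaided. It spends at least $yNF$ bits
on the second parts, for which the mirror forwards coded transmissions of the
server. The rates are at most $P(x,y)$. Hence
$\mc R_0\subseteq\mc R_C\subseteq\mc R^\star$.

\subsection{Smaller Libraries}

We use the same two schemes with one change. Whenever a layer of caches stores
a fraction $q$ of some file parts with $N<1/q$, all these caches store the same
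bits. The missing bits of each distinct requested file are then sent uncoded.
On a link serving $K$ users this costs at most
$(1-q)\min\{K,N\}=f(q,\min\{K,N\})$ per unit of file size. A forwarding mirror
sends only the files that its users request. If instead $N\ge1/q$, then
$f(q,K)=f(q,\min\{K,N\})$ and no change is needed.

For the first link of $P_A$, we take the better of coded delivery, at rate
$K_2r(a,K_1)$, and identical mirror contents with uncoded delivery, at rate
$bk_1$. This proves $\mc R_0\subseteq\mc R^\star$ for all $N$.

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

The inner bounds were proved in Section~\ref{sec:schemes}. The converse rests on
two lemmas, both proved in Appendix~\ref{app:lower}. The first collects cut-set
bounds.

\begin{lemma}\label{lem:cut}
Every $(R_1,R_2)\in\mc R^\star$ satisfies $R_1\ge b-m$, $R_2\ge h$, and
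$R_2\ge f(m,k_2)/4$. If $m<b$, then also
\[
R_1\ge\frac{b-m}{12}\min\{k_1,\ b/m,\ K_2/a\}.
\]
\end{lemma}

The second lemma couples the links. If $R_1$ and $m-b$ are small, a mirror and
a user must store almost complementary information. The lemma shows that the
mirror then has few multicasting opportunities.

\begin{lemma}\label{lem:tension}
Let $\ell\ge1$, and let $s$ be a power of two with $2\le s\le\min\{K_2,N/2\}$.
If
\begin{equation}\label{eq:room}
\lfloor\log(N/s)\rfloor\ge2^{-\ell}\log N,
\end{equation}
then every $(R_1,R_2)\in\mc R^\star$ satisfies
\begin{equation}\label{eq:tension}
h\le3^\ell\Bigl(\frac{R_2}{s}+5s(m-b+R_1)+28R_1\Bigr).
\end{equation}
For limits of pairs achieved by linear schemes, \eqref{eq:tension} holds
without~\eqref{eq:room}.
\end{lemma}

Appendix~\ref{app:gap} uses these lemmas to select a point $P_A$ or $P(x,y)$
for each $(R_1,R_2)\in\mc R^\star$. This completes the proof.

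\subsection{Proof of Corollary~\ref{cor}}

Take $\ell=\max\{1,\lceil\log\lambda\rceil\}$. Then $2^\ell\ge\lambda$, so (i)
or (iv) holds. Since $\lambda\ge1$, we have
$9^\ell\le9\lambda^{\log9}\le9\lambda^{3.17}$. This gives the first claim. For
the second, apply~(ii) to $(R_1+1/N_\ell,R_2)\in\mc R^\star$.

\subsection{Proof of Theorem~\ref{thm:two}}

For the first part, take $y=b^2/(b+R')$ and $x=a^2/(a+R_2-R')$. Since
$f(q,K)\le(1-q)/q$, the point $P(x,y)$ is at most $(R',R_2)$. The second part
is proved in Appendix~\ref{app:two}.

\appendices

\section{Lower Bounds}\label{app:lower}

There are finitely many request matrices, so we may fix any randomness used by
the scheme. Entropies and dimensions are measured in units of one file. We omit
the terms from Fano's inequality. They vanish as $F\to\infty$, and their number
and coefficients do not depend on $F$. The inequalities that we prove are
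continuous in the rates, so they extend to closures.

Let $Z$ be the content of the first mirror, and let $V_1,\dots,V_s$ be the
caches of $s$ of its users. For $d\in[N]^s$, let $X(d)$ and $Y(d)$ be the
messages of the server and of this mirror when these users request $d$ and all
other users request file~1.

\subsection{Proof of Lemma~\ref{lem:cut}}

Take $t\le k_1$ users attached to $\lceil t/K_2\rceil$ mirrors. Their caches,
the contents of these mirrors, and one server message determine any prescribed
set of $t$ files. Averaging over all such sets and using Han's inequality gives
\begin{equation}\label{eq:cut}
R_1\ge t\bigl(1-\lceil t/K_2\rceil a-tm\bigr).
\end{equation}
In the same way, $R_2\ge t(1-tm)$ for $t\le k_2$. The choice $t=1$ gives the
first two claims.

For $q\in[0,1]$ and an integer $n\ge1$,
\begin{equation}\label{eq:quarter}
\max_{t\in[n]}t(1-tq)\ge f(q,n)/4 .
\end{equation}
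To see this, put $v=\min\{n,1/q\}$. If $v=1$, take $t=1$. Otherwise take
$t\in[n]$ with $|t-v/2|\le1/2$. The ratio $(1-tq)/(1-q)$ is nonincreasing in
$q$, and $q\le1/v$. So
\[
\frac{t(1-tq)}{1-q}\ge\frac{t(v-t)}{v-1}\ge\frac{v+1}4 .
\]
This proves~\eqref{eq:quarter}, and with it the third claim.

Now let $m<b$. Using $t\le k_2$ in~\eqref{eq:cut}, and then~\eqref{eq:quarter},
gives $R_1\ge\frac14(b-m)\min\{k_2,b/m\}$. If $a\ge1/2$ this suffices, because
$\min\{k_1,K_2/a\}\le2k_2$. If $a<1/2$, we use
$\lceil t/K_2\rceil\le1+(t-1)/K_2$ to get
$R_1\ge t\bigl(b+a/K_2-t(m+a/K_2)\bigr)$. By~\eqref{eq:quarter},
\[
R_1\ge\frac{b-m}4\min\Bigl\{k_1,\frac{b+a/K_2}{m+a/K_2}\Bigr\}.
\]
The last fraction is at least
$1/(m/b+2a/K_2)\ge\frac13\min\{b/m,K_2/a\}$. \hfill\IEEEQED

\subsection{Shortening the Messages}

The shortened messages will be random, and they will permit only partial
decoding. We therefore work with a class of objects that is wider than caching
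schemes.

\begin{definition}
An \emph{$s$-user system} consists of a finite random variable $\Omega$,
functions $C,Z,V_1,\dots,V_s$, $W_1,\dots,W_N$ of $\Omega$, and a channel with
input $\Omega$ for each $d\in[N]^s$. Let $D$ be uniform on $[N]^s$ and
independent of $\Omega$, and let $Y$ be the output of channel $D$. The
parameters of the system are
\begin{align*}
\rho&=\tfrac1s\,I(Y;\Omega\mid C,D), &
\varepsilon&=I(Y;\Omega\mid Z,C,D),\\
e&=\avg_k H(W_{D_k}\mid V_k,Y,C,D), &
\xi&=\tfrac1N\avg_k I(V_k;Z\mid C),\\
\eta&=\tfrac1N\avg_k H(W\mid V_k,C).
\end{align*}
\end{definition}

Here $C$ is information that has been revealed to everyone. The parameter
$\rho$ is the message size per user, and $\varepsilon$ measures the part of a
message not explained by the mirror. The parameter $e$ is the decoding deficit,
$\xi$ is the overlap of a cache with the mirror, and $\eta$ is the fraction of
the library that a user still lacks.

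\begin{lemma}\label{lem:step}
Consider an $s$-user system with $s\le N$. Let $T=\lfloor N/s\rfloor+1$, and
let $B\le T$ divide $s$. Then there is an $(s/B)$-user system whose parameters
satisfy
\begin{gather*}
\max\{\rho',e'\}\le\rho+2e+4s\xi+8\varepsilon,\\
\varepsilon'\le2\varepsilon,\qquad
\xi'\le\xi+\varepsilon/s,\qquad
\eta'\ge\eta-\rho .
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1: a grid of messages.}
Split the users into blocks $J_0,\dots,J_{B-1}$ of size $n=s/B$. Let
$\bm D=(D^1,\dots,D^T)$ consist of independent uniform request vectors,
independent of $\Omega$. For $j\in[T]$, let $\bar D^j$ agree with $D^{j-r}$ on
block $J_r$ for each $r$, with superscripts taken modulo $T$. Each $\bar D^j$
is uniform. Given $(\Omega,\bm D)$, draw conditionally independent messages
$Y_i$ from channel $D^i$ and $\bar Y_j$ from channel $\bar D^j$, for
$i,j\in[T]$.

Let $\mc Y$ consist of $t$ of these $2T$ messages. Let $G$ consist of
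$(C,\bm D)$ and possibly some other messages and functions of $\Omega$. The
chain rule and conditional independence give
\begin{equation}\label{eq:basic}
I(\mc Y;\Omega\mid G)\le ts\rho,\qquad
I(\mc Y;\Omega\mid Z,G)\le t\varepsilon .
\end{equation}

Call $(i,j)\in[T]^2$ a \emph{cell of block $J_r$} if $j-i\equiv r\pmod T$. Each
row and each column contains $B$ cells, and each block has $T$ cells. For a
cell $(i,j)$ of $J_r$, let $\Delta$ be the restriction of $D^i$ to $J_r$. These
entries of $\bm D$ are used in $D^i$ and $\bar D^j$, and in none of the other
request vectors.

\emph{Step 2: the new system.}
Choose a cell $(i,j)$ uniformly, independently of everything else, and put
\[
\Pi=(Y_1,\dots,Y_{i-1},\bar Y_1,\dots,\bar Y_{j-1}).
\]
Let $C'$ consist of $C$, the cell, the entries of $\bm D$ other than $\Delta$,
and $\Pi$. Put $\Omega'=(\Omega,C')$. Then $\Delta$ is uniform on $[N]^n$ and
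independent of $\Omega'$. Let $V'_1,\dots,V'_n$ be the caches of the block of
the chosen cell, and keep $Z$ and $W$ unchanged.

Write $S=(C',\Delta)$, $Y=Y_i$, $\bar Y=\bar Y_j$, and
$U_k=(V'_k,W_{\Delta_k})$. Let
\[
Q=(\tilde U_1,\dots,\tilde U_n)
\]
consist of copies of $U_1,\dots,U_n$ over $(S,Y,\bar Y)$. The new channel for
the requests $\Delta$ is the conditional law of $Q$ given $(\Omega',\Delta)$.

\emph{Step 3: the parameters $\varepsilon'$, $\xi'$, and $\eta'$.}
Data processing and~\eqref{eq:basic} give
$\varepsilon'\le I(Y,\bar Y;\Omega'\mid Z,S)\le2\varepsilon$. Both $i$ and $j$
are uniform on $[T]$, so $\Pi$ contains $T-1\le N/s$ messages on average. Every
block is equally likely. For a fixed cell and a fixed cache $V$,
\begin{align*}
I(V;Z\mid C,\bm D,\Pi)&\le I(V;Z\mid C)+I(\Pi;\Omega\mid Z,C,\bm D),\\
H(W\mid V,C,\bm D,\Pi)&\ge H(W\mid V,C)-I(\Pi;\Omega\mid V,C,\bm D).
\end{align*}
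Averaging and using~\eqref{eq:basic} gives $\xi'\le\xi+\varepsilon/s$ and
$\eta'\ge\eta-\rho$.

\emph{Step 4: two telescoping sums.}
For each row $i$, the chain rule and~\eqref{eq:basic} give
\[
\sum_{j=1}^T I(Y_i;\bar Y_j\mid C,\bm D,Y_{<i},\bar Y_{<j})
\le I(Y_i;\Omega\mid C,\bm D,Y_{<i})\le s\rho .
\]
A row has $B$ cells, so
\begin{equation}\label{eq:row}
I(Y;\bar Y\mid S)\le n\rho .
\end{equation}

The $T$ cells of a block form at most two diagonal segments of the grid. Fix a
cache $V$ in this block. Along each segment, the terms
$I(V;Y_i,\bar Y_j\mid C,\bm D,Y_{<i},\bar Y_{<j})$ telescope. Their sum is at
most the information that all $2T$ messages give about $V$, conditioned on
$(C,\bm D)$. By~\eqref{eq:basic}, that information is at most
$I(V;Z\mid C)+2T\varepsilon$. Since $N/T<s$,
\begin{equation}\label{eq:diag}
\avg_k I(V'_k;Y,\bar Y\mid S)\le\frac{2(N\xi+2T\varepsilon)}{T}
\le2s\xi+4\varepsilon .
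\end{equation}

\emph{Step 5: the size of $Q$.}
Put $e_2=\avg_kH(W_{\Delta_k}\mid V'_k,Y,\bar Y,S)$. The chain rule gives
\begin{equation}\label{eq:split}
I(Q;Y,\bar Y\mid S)\le
I(Y;\bar Y\mid S)+I(Q;Y\mid\bar Y,S)+I(Q;\bar Y\mid Y,S).
\end{equation}
The copies are independent given $(S,Y,\bar Y)$, and each has the law of its
original. Hence
\begin{align*}
I(Q;\bar Y\mid Y,S)&\le\sum_k I(U_k;\bar Y\mid Y,S)\\
&=\sum_k\bigl[I(V'_k;\bar Y\mid Y,S)+H(W_{\Delta_k}\mid V'_k,Y,S)\bigr]-ne_2\\
&\le n(2s\xi+4\varepsilon+e-e_2).
\end{align*}
The last line uses~\eqref{eq:diag} and the definition of $e$. The definition
applies because, in each row, the average over cells and over $k$ weights all
$s$ users equally. The same is true in each column, so the same bound holds for
$I(Q;Y\mid\bar Y,S)$. By data processing, \eqref{eq:row}, and~\eqref{eq:split},
\begin{equation}\label{eq:size}
\rho'\le\tfrac1n I(Q;Y,\bar Y\mid S)
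\le\rho+4s\xi+8\varepsilon+2e-2e_2 .
\end{equation}

\emph{Step 6: decoding from $Q$.}
Given $(S,Y,\bar Y)$, the variable $U_k$ is independent of $Q$ and has the law
of $\tilde U_k$. Therefore
\begin{align*}
I(U_k;Y,\bar Y\mid Q,S)&=H(U_k\mid Q,S)-H(U_k\mid Y,\bar Y,S)\\
&\le H(U_k\mid\tilde U_{<k},S)-H(U_k\mid Y,\bar Y,S)\\
&=I(\tilde U_k;Y,\bar Y\mid\tilde U_{<k},S).
\end{align*}
The right-hand sides sum over $k$ to $I(Q;Y,\bar Y\mid S)$. Also,
\[
H(W_{\Delta_k}\mid V'_k,Q,S)\le
H(W_{\Delta_k}\mid V'_k,Y,\bar Y,S)+I(U_k;Y,\bar Y\mid Q,S).
\]
Thus $e'\le e_2+\frac1nI(Q;Y,\bar Y\mid S)$. Together with~\eqref{eq:size} and
$e_2\ge0$, this bounds both $\rho'$ and $e'$ as claimed.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tension} for Arbitrary Schemes}

A caching scheme gives an $s$-user system with $\Omega=W$, constant $C$, and
messages $Y(d)$. Its parameters satisfy
\[
\rho_0\le R_2/s,\qquad\varepsilon_0\le R_1,\qquad e_0=0,\qquad\eta_0\ge h .
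\]
The contents $Z$ and $V_k$, together with $N$ server messages, determine the
library. So $H(Z,V_k)\ge N-NR_1$, and hence $\xi_0\le m-b+R_1$.

Start with $s_0=s$. While $s_j>1$, put $g_j=\lfloor\log(N/s_j)\rfloor\ge1$ and
apply Lemma~\ref{lem:step} with $B=\min\{s_j,2^{g_j}\}$. Each step either leaves
one user or doubles $g_j$. By~\eqref{eq:room}, $2^\ell g_0\ge\log N$. So we
reach a one-user system after some number $J$ of steps with $1\le J\le\ell$.

We have $\varepsilon_j\le2^j\varepsilon_0$ and $s_j/s_i\le2^{i-j}$ for $i\le j$.
Thus
\[
s_j\xi_j\le s_j\xi_0+\sum_{i<j}\frac{s_j}{s_i}\,\varepsilon_i
\le2^{-j}s\xi_0+\tfrac13\,2^j\varepsilon_0 .
\]
It follows that $\gamma_j=4s_j\xi_j+8\varepsilon_j$ satisfies
$\sum_j3^{-j}\gamma_j\le5s\xi_0+28\varepsilon_0$. Put
\[
\Theta=\rho_0+5s\xi_0+28\varepsilon_0,\qquad t_j=\max\{\rho_j,e_j\}.
\]
Lemma~\ref{lem:step} gives $t_1\le\rho_0+\gamma_0$ and
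$t_{j+1}\le3t_j+\gamma_j$. Hence $t_j\le3^{j-1}\Theta$ for $1\le j\le J$.

In a one-user system, subadditivity over the files gives
\[
\eta\le H(W_D\mid V_1,C,D)\le I(Y;\Omega\mid V_1,C,D)+e\le\rho+e .
\]
Consequently,
\[
h\le\eta_J+\sum_{j<J}\rho_j
\le\Bigl(2\cdot3^{J-1}+1+\frac{3^{J-1}-1}{2}\Bigr)\Theta\le3^\ell\Theta .
\]
This is~\eqref{eq:tension}. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:tension} for Linear Schemes}

A linear scheme with error probability below $1/2$ decodes exactly. Identify
each variable with the space of linear forms that it determines. Put
\[
Z'=Z+\sum_{n=1}^NX(n,\dots,n),\qquad z=m-b+R_1 .
\]
Then $Z'+V_k=W$, so $\dim(Z'\cap V_k)\le Nz$. The space
$S_0=\sum_{k\le s}(Z'\cap V_k)$ therefore has dimension at most $sNz$.

Let $P_{k,n}=Z'\cap(W_n+V_k)$. Since $W_n\subseteq P_{k,n}+V_k$, the space
$\sum_nP_{k,n}$ has dimension at least $hN$. For any $d$, the space
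$Z''=Z'+X(d)$ contains $Y(d)$. Hence
\[
P_{k,d_k}\subseteq Z''\cap(Y(d)+V_k)=Y(d)+(Z''\cap V_k).
\]
The dimension of $Z''\cap V_k$ exceeds that of $Z'\cap V_k$ by at most $R_1$.
So, for every $d$,
\begin{equation}\label{eq:lin}
\dim\Bigl(S_0+\sum_{k\le s}P_{k,d_k}\Bigr)\le\dim S_0+R_2+sR_1 .
\end{equation}

Choose $d_1,\dots,d_s$ in turn to maximize the dimension of
$S_k=S_{k-1}+P_{k,d_k}$. By~\eqref{eq:lin}, each step adds at least
\[
h-\frac{\dim S_{k-1}}N\ge h-sz-\frac{R_2+sR_1}N .
\]
Summing over $k$, and using~\eqref{eq:lin} and $s\le N/2$, we obtain
$\frac32(R_2+sR_1)\ge s(h-sz)$. This implies~\eqref{eq:tension}.
\hfill\IEEEQED

\section{Gap Between the Achievable Rates and the Lower Bounds}\label{app:gap}

Fix $(R_1,R_2)\in\mc R^\star$. If $b=0$, then $P_A\le(0,4R_2)$ by
Lemma~\ref{lem:cut}, and we are done. Assume $b>0$.

\subsection*{Regime I: $m\le b/2$}

Here $b\le2(b-m)$ and $m\le b-m$. If $b/m\ge\min\{k_1,K_2/a\}$, then
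Lemma~\ref{lem:cut} gives $P_A\le(24R_1,4R_2)$.

Otherwise Lemma~\ref{lem:cut} gives $R_1\ge(b-m)b/(12m)$. Take $y=2m/3$ and
$x=\min\{a,m/3\}$. The first coordinate of $P(x,y)$ is at most
\[
(b-y)b/y\le2(b-m)b/m\le24R_1 .
\]
The term $af(x/a,k_2)$ vanishes if $x=a$, and otherwise it is at most
$a\min\{k_2,3/m\}$. Since $m\le1/2$, the second coordinate is at most
\[
3\min\{k_2,1/m\}\le6f(m,k_2)\le24R_2 .
\]
So $(24R_1,24R_2)\in\mc R_0$ throughout this regime.

\subsection*{Regime II: $m>b/2$}

Put $y_0=b\max\{m,1/4\}$ and $\delta=b-y_0$. Then $y_0\le m$ and
$\delta\le\min\{h,3/4\}$. For every $y\in[y_0,b]$,
\begin{equation}\label{eq:deficit}
bf(y/b,k_2)\le bf(y/b,k_1)\le4(b-y).
\end{equation}

First consider $P(x_0,y_0)$ with $x_0=\min\{a,m-y_0\}$. If $m\ge1/4$, then
$x_0=am$ and the second coordinate equals $f(m,k_2)$. If $m<1/4$, then
$y_0=b/4$, and either $x_0=a$ or $x_0\ge m/2$. The second coordinate is then at
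most $2\min\{k_2,1/m\}\le\frac83f(m,k_2)$. In both cases
\[
P(x_0,y_0)\le(4\delta,\,11R_2).
\]
Since $4\delta\le3$, this and Regime~I prove the last assertion of
Theorem~\ref{thm:main}. It also proves~\eqref{eq:main} when $\delta\le6R_1$.

Now suppose that $\delta>6R_1$, so that $h>0$. Take
\[
y=b-6R_1,\qquad x=m-y=m-b+6R_1 .
\]
Then $y>y_0$ and $x\le m-y_0\le am\le a$. Since $R_1\ge b-m$, we also have
$x\ge5R_1\ge0$. By~\eqref{eq:deficit}, the first coordinate of $P(x,y)$ is at
most $24R_1$. Put $v=\min\{k_2,h/x\}$. Since $a-x=h-6R_1\le h$, the second
coordinate is at most
\[
4\delta+h\min\{k_2,1+h/x\}\le5h+hv\le5R_2+hv .
\]
It remains to show that $hv\le40\cdot9^\ell R_2$, because
$5+40\cdot9^\ell\le41\cdot9^\ell$.

Let
\[
w=\min\Bigl\{\frac{k_2}2,\ \frac{h}{10\cdot3^\ell x}\Bigr\}
\ge\frac{v}{10\cdot3^\ell}.
\]
If $w<2$, the claim follows from $R_2\ge h$. Otherwise let $s$ be the largest
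power of two not exceeding $w$. Then $2\le s\le\min\{K_2,N/2\}$.

We check that Lemma~\ref{lem:tension} applies. Under~(i), $s\le N_\ell/2$.
Under (ii) or~(iii), we have $x\ge1/N_\ell$; for~(iii) with $m<b$, use
$R_1\ge b-m$. So again $s\le N_\ell/2$. This bound on $s$
implies~\eqref{eq:room}. Under~(iv), condition~\eqref{eq:room} follows from
$s\le N/2$. Under~(v) it is not needed.

Finally,
\[
5s(m-b+R_1)+28R_1\le5sx\le\frac{h}{2\cdot3^\ell}.
\]
Hence~\eqref{eq:tension} gives
\[
R_2\ge\frac{sh}{2\cdot3^\ell}\ge\frac{wh}{4\cdot3^\ell}
\ge\frac{hv}{40\cdot9^\ell}.
\]
This completes the proof of Theorem~\ref{thm:main}. \hfill\IEEEQED

\section{The Factor of Two for Many Users}\label{app:two}

We keep the conventions of Appendix~\ref{app:lower}. The idea is to reveal
messages of the mirror in random order and to bound how fast the remaining
entropy of a user's cache decreases.

\subsection{The Requests}

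Fix $\tau_0\ge1$ and an integer $L\ge2$. For large $N$, choose a prime $q\ge L$
with $2\tau_0N/L\le q\le4\tau_0N/L$. Put $s=\min\{K_2,q\}$ and
$\theta=Lq/N\in[2\tau_0,4\tau_0]$.

Consider the point set $\mc T=\{0,\dots,L-1\}\times\mathbb Z_q$. User $k\in[s]$
partitions $\mc T$ into the \emph{lines} $\{(i,c+ki):0\le i<L\}$, for
$c\in\mathbb Z_q$. Two distinct points share a line for at most one user.

Give each line of each user an independent uniform file index. A point $t$
specifies a request vector, in which each user requests the file of its line
through $t$. Let $Y_t$ be the corresponding message. All entropies below are
conditioned on the file indices.

Let $A$ contain each point independently with probability $p\le1/2$, and define
\[
\mu(p)=\tfrac1N\avg_k\E H(V_k\mid Y_A),\qquad
\omega(\tau)=\max\{0,\ 1-R_2\tau,\ b-R_1\tau\}.
\]
The messages $Y_A$ are functions of $Z$ and $|A|$ server messages. So
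$H(Y_A)\le\min\{N,\,|A|R_2,\,M_1+|A|R_1\}$. Since $\E|A|=\theta pN$,
\begin{equation}\label{eq:profile}
\tfrac1N\avg_k\E H(W\mid Y_A,V_k)\ge\omega(\theta p)-\mu(p).
\end{equation}

\subsection{The Information in One Message}

Fix a point $t$, and write $A'=A\setminus\{t\}$ and $\psi(E)=H(Y_t\mid Y_E)$.
Let $G_k$ consist of the other $L-1$ points on the line of user $k$ through
$t$, and let $n$ be the file index of that line. Put
\[
h_k=H(W_n\mid Y_{A'\setminus G_k},V_k)\le1 .
\]
The messages $Y_{A'\setminus G_k}$ do not depend on $n$. By subadditivity over
the files, $h_k\ge H(W\mid Y_A,V_k)/N$.

If $A'$ meets $G_k$, then $W_n$ is determined both by $(V_k,Y_{A'})$ and by
$(V_k,Y_t)$. In that case
\[
H(Y_t\mid Y_{A'},V_k)\le H(Y_t\mid Y_{A'\setminus G_k},V_k,W_n)
\le\psi(A'\setminus G_k)-h_k .
\]
So, in all cases,
\begin{equation}\label{eq:gain}
I(V_k;Y_t\mid Y_{A'})\ge h_k-\mathbf 1\{A'\cap G_k=\emptyset\}
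-\bigl[\psi(A'\setminus G_k)-\psi(A')\bigr].
\end{equation}

We next bound the bracket on average. For $t'\ne t$, let
\[
J_{t'}=\E\bigl[\psi(A'\setminus\{t'\})-\psi(A'\cup\{t'\})\bigr]\ge0 .
\]
Remove the points of $G_k$ from $A'$ one at a time. Removing $t'$ increases
$\psi$ in expectation by $p$ times the same difference, conditioned on the
absence of the points removed earlier. That event has probability at least
$2^{-L}$, so the increase is at most $2^LJ_{t'}$.

The sets $G_k$ are disjoint for different $k$. Put $\Psi_t(p)=\E\psi(A')$.
By~\eqref{eq:russo}, $\sum_{t'}J_{t'}=-\Psi_t'(p)$. Therefore
\begin{equation}\label{eq:loss}
\avg_k\E\bigl[\psi(A'\setminus G_k)-\psi(A')\bigr]
\le-\frac{2^L}{s}\,\Psi_t'(p).
\end{equation}
The function $\Psi_t$ is nonincreasing and takes values in $[0,R_2]$.

\subsection{Integration}

By~\eqref{eq:russo},
$-N\mu'(p)=\sum_t\avg_k\E I(V_k;Y_t\mid Y_{A\setminus\{t\}})$. Combining this
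with \eqref{eq:profile}--\eqref{eq:loss} gives
\[
-\mu'(p)+\theta\mu(p)\ge\theta\,\omega(\theta p)-\theta(1-p)^{L-1}
+\frac{2^L}{sN}\sum_t\Psi_t'(p).
\]
Multiply by $e^{-\theta p}$ and integrate over $[0,1/2]$. Since $\mu(0)\le m$,
$\mu\ge0$, and $\omega\le1$, we obtain
\[
m\ge\int_0^\infty e^{-\tau}\omega(\tau)\,d\tau
-e^{-\tau_0}-\frac{4\tau_0}{L}-\frac{4\tau_0\,2^LR_2}{s}.
\]
Let $N,K_2\to\infty$ along the given sequence, so that $s\to\infty$. Then let
$L\to\infty$, and finally $\tau_0\to\infty$. The limiting rates satisfy
\begin{equation}\label{eq:integral}
m\ge\int_0^\infty e^{-\tau}\omega(\tau)\,d\tau .
\end{equation}

Recall that $R'=\min\{R_1,bR_2\}$, and put $\sigma_0=R'/b$ and
$\sigma_1=(R_2-R')/a$. We claim that
\begin{equation}\label{eq:decomp}
\omega(\tau)\ge b(1-\sigma_0\tau)^++a(1-\sigma_1\tau)^+ .
\end{equation}
This is immediate if $a\in\{0,1\}$. Otherwise $\sigma_0\le\sigma_1$, with
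equality unless $R'=R_1$. The right-hand side equals $1-R_2\tau$ up to
$1/\sigma_1$, then $b-R_1\tau$ up to $1/\sigma_0$, and zero afterwards. This
proves the claim.

For $\sigma>0$,
\[
\int_0^\infty e^{-\tau}(1-\sigma\tau)^+d\tau
=1-\sigma\bigl(1-e^{-1/\sigma}\bigr)\ge\frac1{1+2\sigma}.
\]
The inequality is equivalent to $\tanh u\le u$ at $u=1/(2\sigma)$, and the bound
is trivial for $\sigma=0$. Substituting~\eqref{eq:decomp}
into~\eqref{eq:integral} gives
\[
m\ge\frac{b}{1+2\sigma_0}+\frac{a}{1+2\sigma_1}=\Phi(2R_1,2R_2).
\]
This completes the proof of Theorem~\ref{thm:two}. \hfill\IEEEQED

\end{document}
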